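\documentclass[letterpaper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\call}{\mathcal{L}}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\gc}{gc}
\DeclareMathOperator{\cir}{circ}

\begin{document}

\title[Degrees of Graver and Markov bases]{The degrees of Graver and Markov bases\\ of hierarchical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

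\begin{abstract}
We determine how fast the Graver basis of an arbitrary hierarchical model grows with the number $d$ of states. The logarithm of its largest degree is $d^\kappa$, up to a factor $O(\log d)$, where $\kappa$ is computed from the facets by a short recursion. For $p\times q\times r$ tables with fixed line sums, we find the order of the logarithm of the Markov degree in every format. We also show that the Markov complexity and the Graver complexity of these tables are both $p^{(1/2+o(1))pq}$, where $p\le q$ and $p\to\infty$.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

A \emph{hierarchical model} for a $d_1\times\dots\times d_n$ contingency table is given by a simplicial complex $\calc$ on $[n]$, whose facets list the margins that serve as sufficient statistics. These margins are computed by an integer matrix $\cala_{\calc,\bfd}$. Exact tests of the model walk among the tables with the observed margins, taking steps from a Markov basis of $\cala_{\calc,\bfd}$ \cite{DS}. If the cells are also subject to bounds, or if one wants to optimize a cell entry, the larger Graver basis is used instead \cite{ADP,sturmfels}. In both cases one needs to know how large the steps must be.

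The best possible situation is that of a unimodular matrix, whose Graver basis has entries $0$ and $\pm1$. Extending work of Bernstein and Sullivant on binary models \cite{BS}, Bernstein and O'Neill classified the unimodular hierarchical models and described their Graver bases \cite{BO}. Their list is short. Once every variable has at least four states, it contains only complexes with at most two facets.

Outside this list, most attention has gone to $p\times q\times r$ tables with fixed line sums, where $3\le p\le q\le r$. Aoki and Takemura found a Markov basis for $p=q=3$ whose moves involve at most five of the $r$ slices \cite{AT}. Santos and Sturmfels proved that for all $p$ and $q$ the number of slices needed is bounded independently of $r$ \cite{SS}, and Ho\c{s}ten and Sullivant extended this to other complexes \cite{HS}. The best bounds for Markov and Graver bases are called the \emph{Markov complexity} and the \emph{Graver complexity}. The latter also governs the running time of the original algorithm for $n$-fold integer programming \cite{DHOW}. De Loera and Onn showed that Markov bases become arbitrarily complicated as $q$ and $r$ grow, even for $p=3$ \cite{DO}. Berstein and Onn proved that the Graver complexity is exponential in $q$ when $p=3$ \cite{BeO}. Finhold and Hemmecke sharpened their bound \cite{FH}, and Kudo and Takemura extended it to all $p$ \cite{KT}. The logarithms of these lower bounds have order at most $q\log p$, while Hadamard's inequality gives an upper bound of order $pq\log p$. As far as we know, the true order has remained open, both here and for general complexes.

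This paper has two main results. The first settles the case of three-way tables (Theorem~\ref{t:threeway}). With $s=\min\{r/q,\,p\}$, the logarithms of the Markov degree and of the Graver degree are
\[
\Theta(pq\log 2s)\ \text{ in every format},\qquad\text{and}\qquad \bigl(\tfrac12+o(1)\bigr)\,pq\log s\ \text{ as } s\to\infty .
\]
Both complexities equal $p^{(1/2+o(1))pq}$. The same method shows that the model of all $k$-way interactions, with $k\ge2$ and $d$ states per variable, has Markov degree $\exp(\Theta(d^k))$ (Theorem~\ref{t:markov}).

The second result applies to every simplicial complex (Theorem~\ref{t:graver}). If $\calc$ has at least three facets and each variable has $d$ states, then the logarithm of the Graver degree lies between constant multiples of $d^{\kappa}$ and $d^\kappa\log d$. The integer $\kappa=\kappa(\calc)\ge1$ depends only on the sizes of the facets and of their intersections.

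The new content lies in the lower bounds. The upper bounds are determinant estimates, and the one in Theorem~\ref{t:graver} follows the usual argument for block-structured integer programs \cite{EHK,KLO}. The constant $1/2$ comes from the ill-conditioned matrices of Alon and Vu \cite{AV}. We do not determine the exponent of the Markov degree for every complex, nor the leading constant in Theorem~\ref{t:threeway} when $s$ is bounded.

\section{Background}\label{s:background}

Let $\calc$ be a simplicial complex on $[n]$ and let $\bfd\in\ZZ_{\ge2}^n$. A \emph{cell} is an element $x$ of $[d_1]\times\dots\times[d_n]$, and a \emph{table} is a real function on the cells. We take $\cala_{\calc,\bfd}$ to be the $0/1$ matrix with a column for each cell and a row for each facet $F$ and each value of $x_F$. It has the same kernel as the matrix used in \cite{BO}. Its row space consists of the functions
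\[
\theta(x)=\sum_{F}\theta_F(x_F),
\]
where $F$ runs over the facets. When $\calc$ consists of all proper subsets of $[n]$, the margins are the line sums, and we speak of the \emph{line-sum model}.

A \emph{fiber} is the set of nonnegative integer tables with given margins. A \emph{move} is an integer vector $z=z^+-z^-$ in the kernel, and its \emph{degree} is $\|z^+\|_1=\|z^-\|_1$. A set of moves that connects every fiber is a \emph{Markov basis}. The \emph{Markov degree} $\md(\calc,\bfd)$ is the least $D$ for which the moves of degree at most $D$ form a Markov basis.

A sum of vectors is \emph{conformal} if no cancellation occurs in it. The \emph{Graver basis} consists of the nonzero moves that are not conformal sums of two nonzero moves, and the \emph{Graver degree} $\gd(\calc,\bfd)$ is the largest degree of its elements. The Graver basis is a Markov basis, so $\md\le\gd$.

A \emph{circuit} of an integer matrix $A$ is a nonzero primitive integer kernel vector with minimal support. Circuits belong to the Graver basis. By Cramer's rule, their entries are bounded by the largest minor of $A$. Write $\cir(A)$ for the largest $1$-norm of a circuit, or $1$ if there is none. If $A$ has $N$ columns, then every element $z$ of its Graver basis satisfies
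\begin{equation}\label{eq:graver}
\|z\|_1\le N\cir(A).
\end{equation}
Indeed, $z$ is a conformal combination of at most $N$ circuits with coefficients at most $1$ \cite[Chapter~4]{sturmfels}.

A move $z$ is \emph{indispensable} if the fiber of $z^+$ is $\{z^+,z^-\}$. Every Markov basis then contains $\pm z$, so $\md\ge\|z\|_\infty$. An indispensable move remains indispensable when we add new states and fill them with zeros. The following criterion is standard.

\begin{lemma}\label{l:face}
Let $\varphi$ be a nonnegative function in the row space of $\cala_{\calc,\bfd}$. Suppose that the kernel vectors supported on the zero set of $\varphi$ form a line, spanned by the primitive integer vector $z$. Then the nonnegative real tables with the margins of $z^+$ form the segment from $z^+$ to $z^-$, and $z$ is indispensable.
\end{lemma}

\begin{proof}
Such a table $u$ has $\langle\varphi,u\rangle=\langle\varphi,z^+\rangle=0$, so it is supported on the zero set. Hence $u=z^+-tz$. Nonnegativity gives $0\le t\le1$, and $u$ is integral only if $t$ is.
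\end{proof}

For the line-sum model on $p\times q\times r$ tables we write $\md(p,q,r)$ and $\gd(p,q,r)$, and we view a table as $r$ \emph{slices} of size $p\times q$. The \emph{Markov complexity} $\mc(p,q)$ is the least $t$ such that, for every $r$, the moves with at most $t$ nonzero slices form a Markov basis. The \emph{Graver complexity} $\gc(p,q)$ is the largest number of nonzero slices in a Graver basis element, over all $r$. Thus $\mc\le\gc$.

We need one deep result.

\begin{thm}[Alon and Vu \cite{AV}]\label{t:alonvu}
Let $\chi(n)$ be the largest absolute value of an entry of $M^{-1}$, as $M$ ranges over the invertible $n\times n$ matrices with entries in $\{0,1\}$. Then $\chi(n)=n^{(1/2+o(1))n}$.
\end{thm}

\section{A new construction of indispensable moves}\label{s:chain}

This section shows how to fill a large table with copies of a small configuration and connect them in series. The entries of the resulting move grow by a fixed factor in each copy.

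A \emph{cycle} is a matrix with entries in $\{0,\pm1\}$ and zero row and column sums whose support is a cycle in the complete bipartite graph on the rows and columns. Given a real matrix $w$, call a cycle $Z$ \emph{tight} for $w$ if there are functions $f$ and $g$ with
\[
w(\alpha,\beta)+f(\alpha)+g(\beta)\ge0
\]
for all nonzero rows $\alpha$ and nonzero columns $\beta$ of $Z$, with equality exactly on the support of $Z$.

\begin{defn}\label{d:amplifier}
An \emph{amplifier} of format $a\times b$, size $M\ge a$ and gain $\Gamma$ consists of an $a\times b$ matrix $w$, two cycles $\sigma_0,\sigma_1$, and two lists $\call_0,\call_1$ with the following properties.
\begin{enumerate}[(a)]
\item Each list consists of at most $M$ cycles that are tight for $w$, and includes $\sigma_0$ and $\sigma_1$.
\item The linear relations among the members of $\call_e$ form a line. In a nonzero relation, the coefficient of $\sigma_e$ is nonzero, and the coefficient of $\sigma_{1-e}$ is at least $\Gamma$ times as large in absolute value.
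\end{enumerate}
We call $\sigma_e$ the \emph{input} and $\sigma_{1-e}$ the \emph{output} of $\call_e$.
\end{defn}

\begin{example}\label{e:small}
Index three rows by $u\in\ZZ/3$ and six columns by the pairs $(u,\epsilon)$ with $\epsilon\in\{0,1\}$. In column $(u,\epsilon)$, let $w$ be $0$ in rows $u$ and $u+1$ and $1$ in the remaining row. For $\epsilon\in\{0,1\}^3$, the cycle
\[
Z_\epsilon=\sum_{u}\bigl(E_{u,(u,\epsilon_u)}-E_{u+1,(u,\epsilon_u)}\bigr)
\]
is tight, with $f=g=0$. Here $E$ denotes a matrix unit. The linear relations among the $Z_\epsilon$ are the affine relations among the points $\epsilon$. Up to scaling, each of
\[
Z_{000}+2Z_{111}=Z_{011}+Z_{101}+Z_{110},\qquad Z_{111}+2Z_{000}=Z_{100}+Z_{010}+Z_{001}
\]
is the only relation among its five cycles. Taking $\sigma_0=Z_{000}$ and $\sigma_1=Z_{111}$ gives an amplifier of format $3\times6$, size $5$ and gain $2$.
\end{example}

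\begin{prop}\label{p:chain}
Suppose there is an amplifier of format $a\times b$, size $M$ and gain $\Gamma$. Let $n\ge3$, let $P_1,\dots,P_{n-1}$ be positive integers, and put
\[
T=P_1\cdots P_{n-1},\qquad R=3^{n-1}nM(P_1+\dots+P_{n-1}).
\]
Then the line-sum model on tables of format
\[
aP_1\times bP_2\times 2P_3\times\dots\times2P_{n-1}\times R
\]
has a move $z$ as in Lemma~\ref{l:face} with $\|z\|_\infty\ge\Gamma^T$. Moreover, $\mc(aP_1,bP_2)\ge\Gamma^{P_1P_2}$.
\end{prop}

\begin{proof}
We call the states of the last variable slices, and we first work with arrays in the other $n-1$ directions. Write a state in direction $u$ as $(i_u,\alpha_u)$, where $i_u\in[P_u]$ and the \emph{type} $\alpha_u$ ranges over $[a]$, $[b]$ or $[2]$. The vector $\bfi=(i_1,\dots,i_{n-1})$ specifies a \emph{tile}, whose \emph{height} is $|\bfi|=\sum i_u$. For an $a\times b$ cycle $Z$, let $Z[\bfi]$ be the array $Z\otimes(1,-1)\otimes\dots\otimes(1,-1)$ placed in the tile $\bfi$.

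\emph{The pieces.} Order the tiles as $\bfi^1,\dots,\bfi^T$ so that consecutive tiles differ by $\pm1$ in a single coordinate. Assign the list $\call_{j\bmod2}$ to $\bfi^j$. The output of each tile is then the input of the next. We use two kinds of arrays, which we call \emph{pieces}.
\begin{itemize}
\item For each $Z$ in the list of $\bfi^j$ we take $Z[\bfi^j]$. We omit the input unless $j=1$, and we omit the output unless $j=T$. These pieces have \emph{direction} $0$.
\item Let $\bfi^j$ and $\bfi^{j+1}$ differ in coordinate $u$, and let $\sigma$ be the output of $\bfi^j$. Split $\sigma[\bfi^j]-\sigma[\bfi^{j+1}]$ into parts according to the type $\alpha_u$. The nonzero parts, of which there are at most $a$, are pieces of \emph{direction} $u$. They form the $j$th \emph{link}.
\end{itemize}
Each piece is the tensor product of a cycle with $n-3$ differences of two unit vectors. So it has zero line sums, and any array with zero line sums supported on the piece is a multiple of it.

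The cycle underlying a piece is tight for the matrix whose entries are $w(\alpha_1,\alpha_2)$. This is clear unless the piece has direction $1$ or $2$. In those cases the cycle is $2\times2$ and has two rows or two columns of the same type, so $f$ and $g$ can be chosen to cancel $w$ on all four entries.

The \emph{box} of a piece is the product of the sets of states that it uses. The \emph{base} of a piece is the lowest tile that it meets. Number the pieces with a given base and direction by distinct elements of $[M]$.

\emph{The slices.} Put two pieces in the same slice when they have the same direction and the same number, and their bases have the same height and are congruent modulo $3$. This takes at most $R$ slices, and any others stay empty. Let $t_k$ be the height of the bases in slice $k$, chosen arbitrarily if the slice is empty. The boxes in that slice lie in the \emph{slab} formed by the tiles of heights $t_k$ and $t_k+1$. The congruence condition has the following consequence.
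\begin{itemize}
\item[($*$)] If two cells lie in boxes of one slice, and their tiles differ by at most $1$ in each coordinate, then the boxes belong to the same piece.
\end{itemize}
Two cells of the slab on a common line have tiles that differ by at most $1$ in a single coordinate. Hence a line within a slice meets at most one box.

\emph{The function $\varphi$.} Let $N$ be large. For $u\le n-1$ we define a function $\psi_u$ that is constant on each line in direction $u$. On a line that meets no box of its slice, $\psi_u=N$. On a line that meets the box of a piece, take the functions $f,g$ that show this piece to be tight. Let $\psi_1$ be the value of $g$ at the column of the line, let $\psi_2$ be the value of $f$ at its row, and let $\psi_u=0$ for $u\ge3$. On slice $k$, set
\[
\varphi=N\,(|\bfi|-t_k)(|\bfi|-t_k-1)+w(\alpha_1,\alpha_2)+\psi_1+\dots+\psi_{n-1}.
\]
After expanding the product, every term is independent of at least one variable. So $\varphi$ lies in the row space.

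For large $N$ we have $\varphi>0$ outside the slab. We also have $\varphi>0$ at each cell that lies on a line, in one of the first $n-1$ directions, that meets no box. Let $x$ be any other cell. The lines through $x$ in directions $1$ and $2$ meet boxes, and by ($*$) they meet the same box. Since a box is a product set, it contains $x$. There $\varphi=w+f+g$. We conclude that $\varphi\ge0$, and that its zero set is the union of the supports of the pieces in their slices.

\emph{The kernel.} Consider a kernel vector supported on this zero set. A line within a slice meets at most one piece, so the vector is a multiple of each piece on the support of that piece. The line sums across the slices vanish exactly when the multipliers form a linear relation among the pieces. It remains to find these relations.

Given a relation, let $\rho_j$ be the contribution of the $j$th link to the tile $\bfi^j$, viewed as an array indexed by types. The contribution of this link to $\bfi^{j+1}$ is $-\rho_j$. Put $\rho_0=\rho_T=0$. In the tile $\bfi^j$, the array $\rho_j-\rho_{j-1}$ is a combination of pieces of direction $0$. By induction, every $\rho_j$ has zero line sums. Since $\rho_j$ is supported on the output of $\bfi^j$, it is a multiple of that output. In other words, all pieces of the $j$th link have the same coefficient $y_j$.

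Let $-y_0$ be the coefficient of the input of $\bfi^1$, and let $y_T$ be that of the output of $\bfi^T$. The equation in the tile $\bfi^j$ is now a relation on its list, in which the input has coefficient $-y_{j-1}$ and the output has coefficient $y_j$. By Definition~\ref{d:amplifier}, each value of $y_0$ extends to exactly one relation among the pieces, and $|y_j|\ge\Gamma|y_{j-1}|$. So the relations form a line. In its primitive generator, $y_0$ is a nonzero integer, and $|y_T|\ge\Gamma^T$.

\emph{The Markov complexity.} Let $n=3$, and let $\lambda$ be the primitive relation. Give each piece $Z$ its own $|\lambda_Z|$ slices, each containing $\operatorname{sign}(\lambda_Z)Z$. This defines a move $z'$. The formula for $\varphi$, applied with one piece in each slice, shows that every table in the fiber of $z'^+$ is supported on the support of $z'$. Each slice of such a table equals the corresponding slice of $z'^+$ or of $z'^-$. Counting the slices of the second kind gives an integer relation among the pieces that lies coordinatewise between $0$ and $\lambda$. This relation is $0$ or $\lambda$. Hence $z'$ is indispensable, and it has at least $|y_T|$ nonzero slices.
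\end{proof}

\section{Amplifiers from Young diagrams}\label{s:young}

We now build amplifiers whose gain nearly meets Hadamard's bound. This requires long tight cycles, and it requires almost every entry of the matrix to impose a useful constraint. The boundaries of Young diagrams meet both requirements.

\begin{prop}\label{p:big}
For every $\ell\ge4$ there is an amplifier of format $a\times a$ and size $a^2$, where $a=\ell+O(\log\ell)$, whose gain is at least $\ell^{(1/2-o(1))\ell^2}$.
\end{prop}

Call the elements of $[L]^2$ \emph{squares}, and order them coordinatewise. A \emph{diagram} is a set of squares that is closed downward. Define a linear map $\partial$ from functions on squares to matrices with rows and columns $0,\dots,L$ by
\[
\partial(i,j)=E_{i-1,j-1}-E_{i-1,j}-E_{i,j-1}+E_{i,j}.
\]
This map is injective. Suppose that a nonempty diagram $Y$ has distinct nonzero row lengths $j_1>\dots>j_k$, and that $i_t$ is the last row of length $j_t$. With $i_0=j_{k+1}=0$, we have
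\begin{equation}\label{eq:boundary}
\partial\one_Y=E_{0,0}+\sum_{t=1}^kE_{i_t,j_t}-\sum_{t=0}^kE_{i_t,j_{t+1}},
\end{equation}
which is a cycle. The next lemma is a variant of the optimality of the northwest corner rule for Monge costs \cite{hoffman}.

\begin{lemma}\label{l:tight}
Give the squares positive weights $\omega$, and fix $\omega^*>0$. There is a matrix $w$ for which $\partial\one_Y$ is tight whenever $Y$ is a diagram of weight $\omega^*$.
\end{lemma}

\begin{proof}
Let $B_{ij}$ be the set of squares $(i',j')$ with $i'\le i$ and $j'\le j$. Let $B^{ij}$ be the set of those with $i'>i$ and $j'>j$. By inclusion--exclusion,
\[
\omega(B_{ij}\setminus Y)+\omega(B^{ij}\cap Y)=\omega(B_{ij})+f(i)+g(j)
\]
for some functions $f,g$ depending on $Y$. The left side is nonnegative, and it equals $\omega^*$ at $(0,0)$. At $(i_t,j_s)$, its first term vanishes exactly when $s\ge t$, and its second term vanishes exactly when $s\le t+1$. Comparing with \eqref{eq:boundary}, we may take $w(i,j)=\omega(B_{ij})$ for $(i,j)\ne(0,0)$ and $w(0,0)=-\omega^*$.
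\end{proof}

We first ignore the weights and find relations with large coefficients. We identify diagrams with their indicator vectors.

\begin{lemma}\label{l:diagrams}
There are two diagrams $\tau_0,\tau_1$ and two lists of at most $\ell^2$ diagrams in $[\ell]^2$, each including $\tau_0$ and $\tau_1$, that satisfy Definition~\ref{d:amplifier}(b) with $\Gamma=\ell^{(1/2-o(1))\ell^2}$.
\end{lemma}

\begin{proof}
Let $A_t$ be the antidiagonal $\{i+j=t+1\}$, and put $I_t=A_1\cup\dots\cup A_t$. Let $t^*=2\ell-4$, so that $|A_t|\ge4$ for $4\le t\le t^*$. For these $t$, choose distinct squares $o_t,u_t,v_t\in A_t$, in such a way that $v_t$ is not below $u_{t+1}$ when $t<t^*$. This is possible because only two squares of $A_t$ can lie below $u_{t+1}$.

Let $M_t$ be an invertible $0/1$ matrix of order $|A_t|-2$ whose inverse has an entry of absolute value $\chi_t=\chi(|A_t|-2)\ge1$. After permuting rows and columns, we may assume that this is the $(1,1)$ entry. Identify the rows of $M_t$ with $A_t\setminus\{o_t,v_t\}$, letting the first row correspond to $u_t$. Each column of $M_t$ then gives a subset of $A_t$. Add $v_t$ to the subset given by the first column. The first list consists of the following diagrams:
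\begin{itemize}
\item $I_t$ for $3\le t\le t^*$;
\item $I_{t-1}\cup S$, for each of the subsets $S\subseteq A_t$ just defined;
\item $(I_t\setminus\{v_t\})\cup\{u_{t+1}\}$ for $4\le t<t^*$;
\item $\tau_0=I_3\cup\{u_4\}$ and $\tau_1=I_{t^*-1}\cup\{v_{t^*}\}$.
\end{itemize}
It has $2+\sum_{t=4}^{t^*}|A_t|\le\ell^2$ members.

The $I_t$ are linearly independent, so it suffices to find the relations modulo their span. We use the representatives that vanish on $I_3$ and at every $o_t$. The remaining diagrams become $\one_S$, $e_{u_{t+1}}-e_{v_t}$, $e_{u_4}$ and $e_{v_{t^*}}$, where $e$ denotes a unit vector.

Let $x_t$ be the coefficient of the vector from the last two groups that involves $u_t$. The equations on $A_t\setminus\{o_t,v_t\}$ force the coefficients of the sets $S\subseteq A_t$ to be the entries of $-x_tM_t^{-1}e_1$. The equation at $v_t$ then determines $x_{t+1}$, with $|x_{t+1}|=\chi_t|x_t|$. Here $x_{t^*+1}$ stands for the coefficient of $\tau_1$. Hence the relations form a line, and the coefficient of $\tau_1$ is $\pm\prod_t\chi_t$ times that of $\tau_0$.

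For the second list, exchange the roles of $u_t$ and $v_t$ in the definition of the sets $S$, and keep the other diagrams. The same computation then runs from $\tau_1$ to $\tau_0$.

Finally, all but $o(\ell^2)$ squares lie on antidiagonals of length at least $\ell/\log\ell$. So Theorem~\ref{t:alonvu} gives $\prod_t\chi_t=\ell^{(1/2-o(1))\ell^2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:big}]
We equalize the weights by adding a few rows and columns. Let $k$ be least such that $W:=2(2^k-1)\ge\ell^2$. Put $h=4k$, $L=\ell+h$ and $a=L+1$. Let $Y_0\subseteq[L]^2$ be the diagram with row lengths $L-1,L-2,\dots,L-h$. Call the $h$ squares $(i,L-i+1)$ with $i\le h$ \emph{optional}.

For a set $S$ of optional squares and a diagram $D\subseteq[\ell]^2$, let $Y(S,D)$ be the union of $Y_0$, of $S$, and of $D$ shifted by $h$ rows. This is a diagram. Give the optional squares the weights $1,2,\dots,2^{k-1}$, each used four times, and give all other squares weight $1$. For each $D$, fix a set $S(D)$ of weight $W-|D|$. The diagrams $Y(S(D),D)$ all have weight $|Y_0|+W$, as do the diagrams $Y(S,\emptyset)$ with $\omega(S)=W$. By Lemma~\ref{l:tight}, their boundaries are tight for a common matrix $w$.

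We claim that the vectors $(1,\one_S)$ with $\omega(S)=W$ span the hyperplane
\[
\mathcal H=\{(t,y):\langle\omega,y\rangle=Wt\}.
\]
Indeed, any set with two squares of each weight has weight $W$. In such a set we may exchange two squares of equal weight, or replace a square of weight $2^{j+1}$ by two of weight $2^j$. The resulting differences span $\omega^\perp$, which proves the claim. Choose $h$ sets $S_1,\dots,S_h$ that give a basis of $\mathcal H$.

In each list of Lemma~\ref{l:diagrams}, replace $D$ by $\partial\one_{Y(S(D),D)}$, and append the cycles $\partial\one_{Y(S_i,\emptyset)}$. The new lists have at most $a^2$ members. The relations among these cycles are the relations among the vectors $(1,\one_S,\one_D)$. Each of them restricts to a relation $\sum\lambda_D\one_D=0$ on the old list. Conversely, such a relation has $\sum\lambda_D|D|=0$, so $\sum\lambda_D(1,\one_{S(D)})\in\mathcal H$. It therefore extends in exactly one way to a relation on the new list. Thus Definition~\ref{d:amplifier}(b) still holds with the same $\Gamma$.
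\end{proof}

\section{The Markov degree}\label{s:markov}

We begin with the upper bounds that the constructions above will match.

\begin{prop}\label{p:upper}
Let $3\le p\le q\le r$ and $s=\min\{r/q,p\}$. Then
\[
\log\gd(p,q,r)\le\tfrac12pq\log s+O(pq),\qquad \log\gc(p,q)\le\tfrac12pq\log p+O(pq).
\]
\end{prop}

\begin{proof}
We first argue as in \cite{SS}. Let $z$ be in the Graver basis, and write each slice as a conformal sum of cycles. Let $\lambda_Z$ count the occurrences of the cycle $Z$, treating $Z$ and $-Z$ as distinct. Then $\lambda$ is in the Graver basis of the matrix whose columns are all the $p\times q$ cycles, since a smaller relation would split $z$ conformally. This matrix has $pq$ rows and at most $3^{pq}$ columns, each with at most $2p$ nonzero entries. Hadamard's inequality and \eqref{eq:graver} give
\[
\|\lambda\|_1\le3^{pq}(pq+1)(2p)^{pq/2}.
\]
The move $z$ has at most $\|\lambda\|_1$ nonzero slices and degree at most $p\|\lambda\|_1$. This proves the bound on $\gc$, and the bound on $\gd$ when $r\ge pq$.

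Now let $r\le pq$. By \eqref{eq:graver}, it suffices to bound a nonzero entry $z_x$ of a circuit $z$. The support of slice $k$ is a bipartite graph in which every edge lies on a cycle. Let it have $m_k$ edges and a cycle space of dimension $c_k$. It has at most $p+m_k/2$ nonisolated vertices, so $m_k\le2(p+c_k)$.

Choose a maximal forest in each slice, avoiding $x$. Let $B_k$ be the totally unimodular matrix whose columns are the fundamental cycles in slice $k$, and let $B=(B_1\ \cdots\ B_r)$. As $z$ is a circuit, $B$ has a one-dimensional kernel. Hence $\sum c_k\le(p-1)(q-1)+1\le pq$. The primitive kernel vector of $B$ has $\pm z_x$ as an entry. Let $B'$ be obtained by deleting the corresponding column. Cramer's rule, Fischer's inequality and the Cauchy--Binet formula give
\[
z_x^2\le\det(B'^{\,T}B')\le\prod_{k:\,c_k>0}\ \sum_{i\le c_k}\binom{m_k}{i}\le\prod_{k:\,c_k>0}\bigl(2e(1+p/c_k)\bigr)^{c_k}.
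\]
The function $c\mapsto c\log(2e(1+p/c))$ is increasing and concave, and it tends to $0$ with $c$. So the last product is at most $(2e(1+r/q))^{pq}$.
\end{proof}

\begin{thm}\label{t:threeway}
Let $3\le p\le q\le r$ and $s=\min\{r/q,p\}$.
\begin{enumerate}[(a)]
\item Both $\log\md(p,q,r)$ and $\log\gd(p,q,r)$ lie between two positive absolute constants times $pq\log2s$.
\item As $s\to\infty$, both are $(\frac12+o(1))\,pq\log s$, uniformly in $p,q,r$.
\item Both $\log\mc(p,q)$ and $\log\gc(p,q)$ lie between two positive absolute constants times $pq\log p$. As $p\to\infty$, both are $(\frac12+o(1))\,pq\log p$, uniformly in $q$.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds are in Proposition~\ref{p:upper}. For (b), take the amplifier of Proposition~\ref{p:big} with $\ell=\lfloor s/\log s\rfloor$. Apply Proposition~\ref{p:chain} with $n=3$, $P_1=\lfloor p/a\rfloor$ and $P_2=\lfloor q/a\rfloor$. For large $s$, the number of slices is
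\[
27a^2(P_1+P_2)\le54aq\le sq\le r.
\]
Since $a=(1+o(1))\ell$ and $a=o(p)$, we have $P_1P_2=(1-o(1))pq/\ell^2$. Hence
\[
\log\md(p,q,r)\ge P_1P_2\log\Gamma\ge\bigl(\tfrac12-o(1)\bigr)\,pq\log s .
\]
Taking $r=pq$, the last statement of Proposition~\ref{p:chain} gives the asymptotic formula in~(c).

For (a) it now suffices to show that $\log\md(p,q,r)$ is at least a constant times $pq$. If $q<270$, this holds because every nonzero move has degree at least $4$. Otherwise use Example~\ref{e:small}, with $P_2=\lfloor q/270\rfloor$ and $P_1=\min\{\lfloor p/3\rfloor,P_2\}$. The construction needs $135(P_1+P_2)\le q$ slices, and it gives $\md\ge2^{P_1P_2}$ with $P_1P_2\ge pq/540^2$. The same example gives $\mc(p,q)\ge2^{P_1P_2}$ when $q\ge270$, and $\mc(p,q)\ge2$ always. This completes (c).
\end{proof}

The same moves show how badly linear programming can misjudge the security of a table entry. Large gaps for binary tables with many variables were found by Sullivant \cite{gaps}.

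\begin{cor}\label{c:gap}
Let $3\le p\le q\le r$ with $q\ge270$. Some $p\times q\times r$ table is the only one in its fiber, and yet has an entry $E$ that equals $0$ in a nonnegative real table with the same line sums. Here $E+1$ can be taken to satisfy the lower bounds of Theorem~\ref{t:threeway}(a) and~(b).
\end{cor}

\begin{proof}
Take the move $z$ constructed above, with its sign chosen so that $z_x=\|z\|_\infty$ for some cell $x$. Put $u=z^+-e_x$. By Lemma~\ref{l:face}, the nonnegative real tables with the margins of $u$ are the tables $u-tz$ with $0\le t\le1-1/z_x$. Only $u$ is integral, and the other endpoint vanishes at $x$.
\end{proof}

We next let all variables have $d$ states, and we write $\md(\calc,d)$ and $\gd(\calc,d)$. Recall that a complex is \emph{decomposable} exactly when it has no minimal nonface with three or more vertices, and its graph has no induced cycle of length at least four \cite{lauritzen}. Decomposable models have Markov degree at most $2$ \cite{dobra}.

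\begin{thm}\label{t:markov}
Let $\calc$ be a complex that is not decomposable, in which every vertex is a face and every facet has at most $k$ vertices. Let $j\ge2$ be such that $j=2$ or $\calc$ has a minimal nonface with $j+1$ vertices. There are constants $c,C>0$, depending only on $\calc$, such that for all large $d$,
\[
c\,d^{\,j}\le\log\md(\calc,d)\le\log\gd(\calc,d)\le C\,d^{\,k}.
\]
In particular, the Markov degree is $\exp(\Theta(d^2))$ for every graph that contains a cycle. It is $\exp(\Theta(d^k))$ for the model of all $k$-way interactions among $n>k\ge2$ variables.
\end{thm}

\begin{proof}
If there are $m$ facets, then the matrix has at most $md^k$ rows and has $m$ ones in each column. The upper bound follows from Hadamard's inequality and \eqref{eq:graver}.

Suppose that $\calc$ has a minimal nonface with $j+1$ vertices, and consider tables supported on the cells in which all other variables are in state $1$. Any table in the same fiber has this property too, and these fibers are those of the line-sum model on $j+1$ variables.

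If $\calc$ has no such nonface, then $j=2$. It then has either a larger minimal nonface, which gives a stronger bound, or an induced cycle $v_1,\dots,v_l$ with $l\ge4$. In the latter case, put the variables outside the cycle in state $1$ and require $x_{v_3}=\dots=x_{v_l}$. The margins enforce these conditions, and the resulting fibers are those of the line-sum model on three variables.

It remains to treat the line-sum model on $j+1$ variables. Apply Proposition~\ref{p:chain} to Example~\ref{e:small}, with every $P_u$ equal to $\lfloor d/K\rfloor$. For a large enough constant $K$, the format fits, and we obtain an indispensable move with an entry of size at least $2^{\lfloor d/K\rfloor^j}$.
\end{proof}

\section{The Graver degree of a hierarchical model}\label{s:graver}

This section determines the growth of the Graver degree for every complex. If $\calc$ has at most two facets, the model is unimodular \cite{BO} and $\gd(\calc,d)\le d^n$. So assume that $\calc$ has $m\ge3$ facets, ordered so that $|F_1|\ge\dots\ge|F_m|$. Put $H_k=F_1\cap\dots\cap F_k$.

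\begin{defn}\label{d:kappa}
Set $D_{m+1}=0$, and for $j=m,m-1,\dots,3$ set
\[
D_j=\min_{j\le k\le m}\bigl(D_{k+1}+|F_j|-|H_k|\bigr).
\]
Define $\kappa(\calc)=D_3$.
\end{defn}

\begin{thm}\label{t:graver}
Let $\calc$ have at least three facets, and let $\kappa=\kappa(\calc)$. There are constants $c,C>0$, depending only on $\calc$, such that for all large $d$,
\[
c\,d^{\,\kappa}\le\log\gd(\calc,d)\le C\,d^{\,\kappa}\log d.
\]
\end{thm}

In particular, $\kappa$ does not depend on how ties between facets are broken. The theorem also covers variables with $d^w$ states, for positive integers $w$. Such a variable is equivalent to $w$ variables that lie in the same facets.

\begin{example}\label{e:kappa}
If all facets have the same size, then $\kappa$ is this size minus the number of cone vertices. For the line-sum model on $d\times d\times d^2$ tables, the facet sizes are $3,3,2$ and $\kappa=2$. Comparing this format with $d\times d\times d$ in Theorem~\ref{t:threeway} shows that each of the two bounds in Theorem~\ref{t:graver} can be attained.

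For the line-sum model on $d\times d\times d\times d^w$ tables, the facet sizes are $w+2,w+2,w+2,3$, with $|H_3|=w$ and $|H_4|=0$. Thus $D_4=3$ and $\kappa=\min\{w+2,5\}$. The exponent stops growing at $w=3$.
\end{example}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:graver}]
Suppose that $A$ is obtained from $A'$ by adding $R\ge1$ rows with entries in $\{0,1\}$. We claim that
\begin{equation}\label{eq:rows}
\cir(A)\le\bigl((R+1)\cir(A')\bigr)^{R+1}.
\end{equation}
Let $z$ be a circuit of $A$. The vectors of $\ker A'$ supported on the support of $z$ form a space of dimension at most $R+1$, and this space has a basis of circuits of $A'$. The new rows take values at most $\cir(A')$ in absolute value on these circuits. By Cramer's rule, some nonzero multiple of $z$ is a combination of them with integer coefficients of size at most $(R\cir(A'))^R$. This proves \eqref{eq:rows}.

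Let $A_k$ consist of the rows of $\cala_{\calc,d}$ that belong to $F_1,\dots,F_k$, and put $\lambda_k=\log d+\log\cir(A_k)$. The matrix $A_k$ is block diagonal, with one block for each value of $x_{H_k}$. Let $3\le j\le k$. Within one block, $A_k$ is obtained from $A_{j-1}$ by adding at most $md^{|F_j|-|H_k|}$ nonzero rows. So \eqref{eq:rows} gives
\[
\lambda_k=O\bigl(d^{|F_j|-|H_k|}\lambda_{j-1}\bigr).
\]
Descending induction on $j$ now gives $\lambda_m=O(d^{D_j}\lambda_{j-1})$. The matrix $A_2$ is the incidence matrix of a bipartite multigraph, so $\lambda_2=O(\log d)$. Take $j=3$ and use \eqref{eq:graver}.
\end{proof}

For the lower bound we connect about $d^\kappa$ gadgets in series, each of which doubles a coefficient. We use bipartite graphs whose two classes are called \emph{point nodes} and \emph{margin nodes}. Each margin node is labeled by a facet. For a variable $v$, a \emph{$v$-component} is a component of the graph that remains after deleting the margin nodes whose labels omit $v$. A weighting of the margin nodes is \emph{balanced} if the weights around each point node sum to zero.

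\begin{lemma}\label{l:gadget}
For $3\le k\le m$ there is a connected graph $G_k$ of this kind, with labels among $F_1,\dots,F_k$ and with two margin nodes labeled $F_1$ called its \emph{ends}, such that the following hold.
\begin{enumerate}[(a)]
\item The neighbors of a point node have distinct labels.
\item For $v\notin H_k$, two nodes of a $v$-component are at distance less than $4k$. The two ends are at distance at least $12k$.
\item Let $K$ be a margin node labeled $F$. If a node $y\ne K$ lies in the $v$-component of $K$ for every $v\in F\setminus H_k$, then $y$ is a point node adjacent to $K$.
\item Each weight on the first end extends to exactly one balanced weighting. The weight of the second end is then $\pm2$ times that of the first.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a path $K_0,x_1,K_1,\dots,x_{12k},K_{12k}$, where the $x_t$ are point nodes and $K_t$ has label $F_{1+(t\bmod k)}$. Its ends are $K_0$ and $K_{12k}$. Add one edge from $K_{6k}$ to $x_i$, where $i=35$ if $k=3$ and $i=10k+3$ otherwise. Since $i\not\equiv0,1\pmod k$, property (a) holds.

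In a balanced weighting, the weights alternate in sign along the path up to $K_{i-1}$. As $i$ is odd, $K_0$, $K_{6k}$ and $K_{i-1}$ have the same weight. The weight of $K_i$ is $-2$ times this, and the signs alternate again from there. This gives (d).

Let $v\notin H_k$. Among any $k$ consecutive margin nodes of the path, one has a label that omits $v$. A $v$-component therefore consists of at most two segments of the path, and it has fewer than $4k$ nodes. Every path between the ends passes through $K_{6k}$. This gives (b).

The only cycle of $G_k$ has length at least $8k$. So in (c), the nodes $K$ and $y$ are joined by a unique path of length less than $4k$. This path lies in the $v$-component of $K$ for every $v\in F\setminus H_k$, and there is at least one such $v$. The labels on the path contain $F\setminus H_k$ and $H_k$, so they all equal $F$. By (a), $K$ is the only margin node on the path.
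\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:graver}]
Put $D_1=D_2=\kappa$. The sequence $D_j$ is nonincreasing. Indeed, in the definition of $D_j$, the term with $k=j$ is at least $D_{j+1}$, and each other term is at least the corresponding term for $D_{j+1}$. Also $D_m\ge1$, so $\kappa\ge1$.

For $1\le e\le\kappa$, let $k(e)\ge3$ be the largest $k$ with $D_k\ge e$. For a variable $v$, put $\delta(v)=D_j$, where $F_j$ is the first facet that omits $v$, and $j=m+1$ if there is none. Then
\begin{equation}\label{eq:depth}
v\notin H_{k(e)}\iff\delta(v)\ge e.
\end{equation}

\emph{Linear forms.} Let $1\le i\le e$ and $j\le k(e)$. By \eqref{eq:depth}, the number of $v\in F_j$ with $\delta(v)\ge i$ is
\[
|F_j|-|H_{k(i)}|\ge D_j-D_{k(i)+1}\ge e-i+1.
\]
For $j\le2$, the first inequality uses $|F_j|\ge|F_3|$. Thus $F_j$ contains distinct variables $v_1,\dots,v_e$ with $\delta(v_i)\ge i$. For each variable $v$, choose a linear form $\ell_v$ on $\ZZ^\kappa$ with integer coefficients that involves only the first $\delta(v)$ coordinates. By the count just made, a generic choice has the following property.
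\begin{itemize}
\item[($\dagger$)] If $j\le k(e)$, then the forms $\ell_v$ with $v\in F_j$ have rank $e$ when restricted to the first $e$ coordinates.
\end{itemize}
The forms depend only on $\calc$.

\emph{The graph.} Let $b\ge2$, and list the \emph{addresses} $a\in\{0,\dots,b-1\}^\kappa$ in lexicographic order. If $a$ is not the last address, let $a^+$ be its successor, and let the \emph{level} $e(a)$ be the position of the digit that increases. The digits of $a$ after this position equal $b-1$, and $a^+-a$ depends only on the level.

Take a margin node $J_a$ labeled $F_1$ for each address, and call these nodes \emph{junctions}. Join $J_a$ to $J_{a^+}$ by a copy of $G_{k(e(a))}$ having them as its first and second ends. We call this copy the gadget at $a$. The balanced weightings of the whole graph form a line. In a nonzero one, the weight of the first junction is nonzero, and the weight of the last is $\pm2^{b^\kappa-1}$ times as large.

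\emph{The states.} We give a \emph{value} to each $v$-component of the whole graph.
\begin{itemize}
\item A component without junctions is called \emph{local}. It lies in the gadget at a single address $a$. Its value is the triple consisting of $\ell_v(a)$, the level $e(a)$, and the corresponding component of $G_{k(e(a))}$.
\item A component that contains a junction $J_a$ has the value $(\ell_v(a),*)$.
\end{itemize}
The second rule is well defined. If the two ends of a gadget of level $e$ lie in one $v$-component, then $\delta(v)<e$ by Lemma~\ref{l:gadget}(b) and \eqref{eq:depth}, so $\ell_v(a)=\ell_v(a^+)$.

Each variable takes $O(b)$ values. Rename the states $0,\dots,d-1$, choose $b$ to be a small constant multiple of $d$, and identify the values of each variable with distinct nonzero states. Each point node $x$ now determines a cell $\hat x$, whose $v$th coordinate is the value of the $v$-component of $x$. Each margin node $K$ with label $F$ likewise determines a tuple $\hat K$ indexed by $F$.

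\emph{Claim: $\hat x_F=\hat K$ if and only if $x$ is adjacent to $K$.} Adjacent nodes lie in the same $v$-component for all $v\in F$, so one direction is clear. For the other, assume $\hat x_F=\hat K$.

Suppose first that the $v$-component of $K$ is local for some $v\in F$. Let $K$ lie in the gadget at $a$, of level $e$, and put $k=k(e)$. Then $v\notin H_k$. Since the values at $v$ agree, $x$ lies in the gadget at some address $a'$ of the same level. The node $\bar x$ that corresponds to $x$ in the gadget at $a$ lies in the $v$-component of $K$. So $\bar x$ is at distance less than $4k$ from $K$. We check that, for each $u\in F$, the node $\bar x$ lies in the $u$-component of $K$ and $\ell_u(a)=\ell_u(a')$.
\begin{itemize}
\item If the $u$-component of $K$ is local, both facts follow from the equality of values.
\item If $u\in H_k$, then each of the two gadgets lies in a single $u$-component, and the values of these are $(\ell_u(a),*)$ and $(\ell_u(a'),*)$.
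\item In the remaining case, each of $K$ and $\bar x$ is joined to an end of the gadget within a $u$-component of that gadget. By Lemma~\ref{l:gadget}(b), it is the same end. So $\ell_u(a)=\ell_u(a')$ or $\ell_u(a^+)=\ell_u(a'^+)$, and these equations are equivalent.
\end{itemize}
The vector $a-a'$ is supported on the first $e$ coordinates, so ($\dagger$) gives $a=a'$. Thus $x=\bar x$, and $x$ is adjacent to $K$ by Lemma~\ref{l:gadget}(c).

Now suppose that no $v$-component of $K$ with $v\in F$ is local. Consider a gadget containing $K$, a copy of $G_k$ say. For each $v\in F\setminus H_k$, the node $K$ lies in the $v$-component of an end, and by Lemma~\ref{l:gadget}(b) it is always the same end. By Lemma~\ref{l:gadget}(c), $K$ is that end. So $K=J_a$ for some $a$, and $F=F_1$. The $v$-components of $x$ with $v\in F_1$ are not local either. The same two parts of the lemma show that $x$ is adjacent to an end $J_{a'}$ of its own gadget. Then $\ell_v(a)=\ell_v(a')$ for all $v\in F_1$, and ($\dagger$) with $e=\kappa$ gives $a=a'$. This proves the claim.

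By the claim and Lemma~\ref{l:gadget}(a), distinct margin nodes with the same label give distinct tuples.

\emph{The circuit.} Every function $\theta$ in the row space has a unique expansion
\[
\theta(x)=\sum_{G\in\calc}\theta_G(x_G)
\]
over the faces of $\calc$, in which $\theta_G$ vanishes whenever one of its arguments is $0$. Let $y_K$ be the cell obtained by extending $\hat K$ with zeros. Let $Z$ consist of the cells $\hat x$, together with all cells other than the $y_K$ whose nonzero coordinates form a face.

Suppose that $\theta$ vanishes on $Z$. The labels are facets, so induction on $|G|$ shows that the only terms of the expansion that can be nonzero are those at the tuples $\hat K$. The term at $\hat K$ equals $\theta(y_K)$. By the claim, the conditions $\theta(\hat x)=0$ say that the numbers $\theta(y_K)$ form a balanced weighting. Conversely, every balanced weighting arises in this way. So the functions in the row space that vanish on $Z$ form a line. If $y$ and $y'$ are the cells of the first and last junctions, this line has a generator with
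\[
\theta(y)=1,\qquad|\theta(y')|=2^{b^\kappa-1}.
\]

The columns indexed by $Z$ therefore span a hyperplane of the column space, and this hyperplane contains neither column $y$ nor column $y'$. Choose a basis of the hyperplane among the columns indexed by $Z$. This basis, together with $y$ and $y'$, supports a circuit $z$ with $z_y$ and $z_{y'}$ nonzero. From $\langle\theta,z\rangle=0$ we get $|z_y|=2^{b^\kappa-1}|z_{y'}|$. Hence $\gd(\calc,d)\ge2^{b^\kappa-1}$.
\end{proof}

\end{document}
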